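\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\slnn}[1]{\mathfrak{sl}_{#1}}
\newcommand{\glnn}[1]{\mathfrak{gl}_{#1}}
\newcommand{\SymSp}{\mathbf{SymSp}(\slnn{2})}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cupp}{\mathsf{cup}}
\newcommand{\capp}{\mathsf{cap}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1.}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
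\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetric webs without linear combinations]{Symmetric webs without linear combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which intertwiners of quantum $\slnn{2}$ are given by a single symmetric web,
as opposed to a linear combination of webs. Up to a product of quantum integers, the only
obstructions are the evident ones of integrality and parity. The webs we construct are
planar and, away from the boundary, have labels at most $4$. We prove an analogous statement
for $\slnn{N}$. The key fact is that the rotated dumbbell has an inverse which is again a web.
As consequences, vanishing of closed planar webs is $\mathsf{C_=P}$-hard, and the zeros of
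classical planar spin networks realize the solution set of every Diophantine equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Webs and their linear combinations}\label{sub-span}

The theorem of Rumer, Teller and Weyl~\cite{rtw} says that the $\slnn{2}$-intertwiners
between tensor powers of the vector representation are \textit{spanned} by crossingless
matchings. Its descendants have the same shape. Kuperberg~\cite{kup} treated the Lie
algebras of rank two, and Cautis, Kamnitzer and Morrison~\cite{ckm} treated $\slnn{N}$.
Rose and Tubbenhauer~\cite{rt} then described all finite-dimensional quantum
$\slnn{2}$-modules by \textit{symmetric webs}. Their calculus needs no idempotent
completion, because Jones--Wenzl projectors, which are long sums of matchings, become
multiples of single webs.

It is natural to ask how far this absorption of sums goes.
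\begin{center}
\textit{Which intertwiners are multiples of one web?}
\end{center}
In the familiar planar calculi, single diagrams are very special. A closed exterior
$\slnn{N}$-web evaluates to a Laurent polynomial with non-negative coefficients~\cite{moy}.
A planar cubic spin network with all labels $2$ evaluates, up to normalization, to a
chromatic polynomial at $(q+q^{-1})^2$, see~\cite{fk}. If the graph is bridgeless, this is
non-zero whenever $(q+q^{-1})^2\geq 5$ by~\cite{bl}, and its non-vanishing at $q=1$ is the
four color theorem.

We show that nothing of this kind holds for symmetric webs in general. Up to scalars, they
already fill out a rational form of the whole representation category.

\subsection{A reminder on symmetric \texorpdfstring{$\slnn{2}$}{sl2}-webs}\label{sub-reminder}

Let $q$ be generic and $[k]=(q^k-q^{-k})/(q-q^{-1})$. A \textit{product of quantum integers}
always means a product of various $[k]$ with $k\geq 1$.
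We write $\TL$ for the Temperley--Lieb category with circle value $-[2]$, and $e_i$ for the
cup-cap on the strands $i,i+1$. Diagrams are read upwards. The Jones--Wenzl projector $p_k$
kills turnbacks, absorbs smaller projectors, and satisfies
\begin{equation}\label{eq-jw}
p_{k+1}=1\otimes p_k+\frac{[k]}{[k+1]}(1\otimes p_k)e_1(1\otimes p_k),
\qquad \tr(p_{k+1})=-\frac{[k+2]}{[k+1]}\,p_k,
\end{equation}
where $\tr$ closes the leftmost or the rightmost strand, see~\cite{wenzl} and~\cite{kl}.

A \textit{symmetric web} is a planar trivalent graph with boundary whose edges are labeled
by positive integers, such that at each vertex one label is the sum of the other two.
Linear combinations of these, modulo local relations, form the category $\SymSp$
of~\cite{rt}. Its additive closure is the category of finite-dimensional quantum
$\slnn{2}$-modules (of type $1$), with the label $k$ corresponding to $\Sym_q^k\C_q^2$.
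We use the following facts from~\cite{rt}. The full subcategory on $1$-labeled boundary
points is $\TL$. Moreover, if $\mathsf{m}_k$ merges $k$ strands labeled $1$ and
$\mathsf{s}_k$ splits a $k$-labeled edge into such strands, then
\begin{equation}\label{eq-explode}
\mathsf{s}_k\mathsf{m}_k=[k]!\,p_k\quad\text{and}\quad \mathsf{m}_k\mathsf{s}_k=[k]!\,\id_k.
\end{equation}
For a morphism $f$ of $\SymSp$, let $\ex(f)\in\TL$ be obtained by attaching such merges and
splits to all boundary points. By~\eqref{eq-explode}, a further layer of splits and merges
turns $\ex(f)$ back into $f$, times a product of quantum integers.

\begin{definition}\label{defn-hom}(\textbf{Homogeneous morphisms})
Let $\cR$ be the ring obtained from $\Z[q+q^{-1}]$ by inverting all $[k]$ with $k\geq 1$.
We grade $\TL$ over $\cR$ by $\Z/2$ as follows. The scalar $[2]$ is odd, so that $[k]$ has
degree $k-1$. A cup with $i$ strands to its left has degree $i$, and a cap with $i$ strands
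to its left has degree $i+1$. The zigzag and circle relations respect this grading.
A morphism $f$ of $\SymSp$ is \textit{homogeneous} if $\ex(f)$ has coefficients in $\cR$ and
is even or odd.
\end{definition}

Adding a strand on the left shifts the degree by an amount which depends only on the
boundary. Hence, compositions and tensor products of homogeneous morphisms are homogeneous.
Since $e_i$ is odd, $p_k$ is even by~\eqref{eq-jw}. Applying~\eqref{eq-explode} to each edge
now shows that \textit{every symmetric web is homogeneous}. Note that homogeneous morphisms
span all $\Hom$-spaces.

\subsection{Main result}\label{sub-main}

Our main result is that the converse holds.

\begin{theorem}\label{thm-main}
A morphism $f$ of $\SymSp$ is homogeneous if and only if
\[
w=c\cdot f
\]
for a single symmetric web $w$ and a product $c$ of quantum integers. In this case, $w$ can
be chosen so that none of its labels exceeds the maximum of $4$ and the boundary labels.
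\end{theorem}

\begin{example}\label{ex-sum}
Let $u$ and $v$ be symmetric webs with the same boundary and the same parity. Then $u+v$ and
$u-v$ are multiples of single webs. If the parities differ, the same holds for $u\pm[2]v$.
\end{example}

The theorem can be specialized at $q=1$, where the parity condition disappears because
$[2]=2$. Thus, \textit{every $\mathrm{SL}_2$-invariant tensor with rational coefficients is a
multiple of one planar spin network.}

There is a version in higher rank. Let $N\geq 3$ and let $V$ be the vector representation of
quantum $\slnn{N}$. By an \textit{$\slnn{N}$-web} we mean a planar diagram whose edges are
labeled by irreducible modules, built from cups, caps and non-zero trivalent vertices
\textit{of multiplicity one}. Such a diagram needs no decorations, and it defines an
intertwiner up to a scalar. Put
\[
Q=[2]^2\quad\text{and}\quad K=\Q(Q).
\]
Let $H_m\subset\End(V^{\otimes m})$ be the $K$-algebra generated by the idempotents $f_i$
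projecting the factors $i,i+1$ onto $\bigwedge_q^2V$. By quantum Schur--Weyl duality and the
seminormal form~\cite{wenzl2}, this is a split semisimple $K$-form of the algebra of
intertwiners.

\begin{theorem}\label{thm-sln}
Every non-zero element of $H_m$ is a multiple of a single $\slnn{N}$-web. Consequently, the
space of intertwiners between any two tensor products of irreducible $\slnn{N}$-modules has
a $K$-form all of whose non-zero elements are multiples of single webs.
\end{theorem}

The proof of Theorem~\ref{thm-main} has two parts. First, we exhibit a web which inverts the
rotated dumbbell. Products of these two webs therefore form a \textit{group}. Second, we show
that this group contains elementary matrices with essentially arbitrary entries, and these
perform the additions. Theorem~\ref{thm-sln} is deduced from the $\slnn{2}$ case.

In Section~\ref{sec-closed} we apply this to closed webs. Every even or odd integer
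polynomial in $[2]$ occurs as an evaluation, up to quantum integers. We also show that no
algorithm decides whether a linear family of classical planar spin networks contains a zero.
This limits any classification of the ``non-trivial zeros'' of recoupling coefficients, a
problem which goes back to the $6j$-symbol, see~\cite{bil}.

\begin{remark}\label{rem-earlier}(\textbf{Earlier work})
The closest results known to us concern approximation. Goldberg and Jerrum~\cite{gj} use
planar gadgets to approximate edge weights of the Tutte polynomial. Density theorems for
groups generated by Temperley--Lieb gates are proved in~\cite{aael} and~\cite{kup2}, and
our induction on the number of strands is modeled on theirs. Freedman, Hastings and Shokrian
Zini~\cite{fhs} and Rudolph and Virmani~\cite{rv} study the computational power of
singlet/triplet measurements, that is, of the projectors $p_2$ and $1-p_2$ at $q=1$, applied
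to arbitrary pairs of strands. In contrast, Theorem~\ref{thm-main} is exact, holds for
generic $q$, and allows no crossings. The idea of replacing a sum by a single diagram is
familiar from the universality of the ZX-calculus~\cite{cd}, where generators with continuous
parameters are available.
\end{remark}

\begin{remark}\label{rem-short}(\textbf{What is not proved})
We have not been able to extend the result beyond type $A$, see
Subsection~\ref{sub-other}. Our construction also uses trivalent vertices in an essential
way. Thus, it does not settle the harder questions about the braiding on $\SymSp$, such as the
faithfulness of the braid group actions, or unknot detection by a colored Jones polynomial
of fixed color.
\end{remark}

\section{The proofs}\label{sec-proofs}

\subsection{Inverting the dumbbell}\label{sub-inverse}

On two strands, write $e=e_1$. The dumbbell is the web $\mathsf{s}_2\mathsf{m}_2=[2]+e$.
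Rotating it by $90$ degrees exchanges $1$ and $e$, and gives the web
\begin{equation}\label{eq-T}
T=1+[2]e,\qquad\text{with inverse}\qquad T^{-1}=1+\frac{[2]}{[3]}e.
\end{equation}
(These are two values of the Baxterized Temperley--Lieb $R$-matrix.) We write $T_i$ for $T$
on the strands $i,i+1$. In this subsection we show that $T^{-1}$ is a multiple of a web.

On $k+1$ strands, let
\[
I_k=1\otimes p_k\quad\text{and}\quad J_k=I_ke_1I_k.
\]
Let $\Tr$ denote the operation which closes the $k-1$ rightmost strands. Its values are
morphisms on two strands.

\begin{lemma}\label{lem-trace}
For $k\geq 1$ we have $J_k^2=-\frac{[k+1]}{[k]}J_k$ and
\[
\Tr(I_k)=(-1)^{k-1}\frac{[k+1]}{[2]},\qquad
\Tr(J_k)=(-1)^k\frac{[k+1]}{[2][3][k]}\big([k-1]-[k+2]\,e\big).
\]
\end{lemma}

\begin{proof}
The first two formulas follow from the partial trace in~\eqref{eq-jw}. Write
$\Tr(J_k)=a+be$. If we close the second strand as well, then the two copies of $p_k$ combine,
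and we get
\[
b-[2]a=(-1)^{k-1}\frac{[k+1]}{[2]}.
\]
If we instead put a cup below and a cap above, then the leftmost strand of each $p_k$ is
closed and a $p_{k-1}$-colored circle remains. Hence,
\[
-[2]\,(a-[2]b)=\frac{[k+1]^2}{[k]^2}\,(-1)^{k-1}[k].
\]
Solving these equations, with $[2][k]=[k+1]+[k-1]$ and $[3][k]=[k+2]+[2][k-1]$, gives the
claim.
\end{proof}

\begin{proposition}\label{prop-inverse}(\textbf{The inverse dumbbell})
We have
\begin{equation}\label{eq-inverse}
\begin{tikzpicture}[scale=.4,baseline=(current bounding box.center)]
\draw[very thick] (0,-1.7) to (0,9.7);
\draw[very thick] (1,-1.7) to (1,9.7);
\draw[very thick,rounded corners=3pt] (4,-.4) rectangle (5,8.4);
\draw[very thick,rounded corners=5pt] (3,-.8) rectangle (5.6,8.8);
\draw[very thick,rounded corners=7pt] (2,-1.2) rectangle (6.2,9.2);
\draw[very thick,fill=white] (.6,0) rectangle (4.4,1);
\draw[very thick,fill=white] (-.4,1.75) rectangle (2.4,2.75);
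\draw[very thick,fill=white] (.6,3.5) rectangle (4.4,4.5);
\draw[very thick,fill=white] (-.4,5.25) rectangle (1.4,6.25);
\draw[very thick,fill=white] (.6,7) rectangle (4.4,8);
\node at (2.5,.5) {\tiny $p_4$};
\node at (1,2.25) {\tiny $p_3$};
\node at (2.5,4) {\tiny $p_4$};
\node at (.5,5.75) {\tiny $T$};
\node at (2.5,7.5) {\tiny $p_4$};
\end{tikzpicture}
\;=\;\Tr\big(I_4\,T_1\,I_4\,(p_3\otimes 1\otimes 1)\,I_4\big)
\;=\;-\frac{[5][6]}{[4]^2}\,T^{-1}.
\end{equation}
In particular, there is a symmetric web with labels at most $4$ which equals $-T^{-1}$ times
a product of quantum integers.
\end{proposition}

\begin{proof}
By~\eqref{eq-T}, \eqref{eq-jw} and absorption, we have
\[
I_4T_1I_4=I_4+[2]J_4\quad\text{and}\quad
I_4(p_3\otimes 1\otimes 1)I_4=I_4+\frac{[2]}{[3]}J_4.
\]
By Lemma~\ref{lem-trace}, their product is $I_4+\gamma J_4$ with
\[
\gamma=[2]+\frac{[2]}{[3]}-\frac{[2]^2[5]}{[3][4]}
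=\frac{[2]^2}{[3][4]}\big([2][4]-[5]\big)=\frac{[2]^2}{[4]}.
\]
Using Lemma~\ref{lem-trace} again, together with $[4]^2-[2]^2=[2][6]$, we find
\[
\Tr(I_4+\gamma J_4)=-\frac{[5]}{[2]}+\frac{[2][5]}{[3][4]^2}\big([3]-[6]e\big)
=-\frac{[5][6]}{[4]^2}\Big(1+\frac{[2]}{[3]}e\Big).
\]
For the last statement, replace each box $p_k$ by the web $\mathsf{s}_k\mathsf{m}_k$. This
multiplies~\eqref{eq-inverse} by $([4]!)^3[3]!$ and clears the denominator.
\end{proof}

\subsection{Paths and elementary matrices}\label{sub-paths}

Let $R$ be the even part of $\cR$. It is the localization of $\Z[Q]$ at the even products of
quantum integers. Let $A_n$ be the even part of the Temperley--Lieb algebra on $n$ strands
over $\cR$. This $R$-algebra is generated by the idempotents $f_i=-e_i/[2]$, which satisfy
$f_if_{i\pm1}f_i=Q^{-1}f_i$. We have
\[
T_i^m=1+(y^m-1)f_i\quad\text{for }m\in\Z,\qquad\text{where } y=1-Q=-[3].
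\]
Note that $y$, $y-1=-Q$ and $y+1=-[4]/[2]$ are units of $R$. Let $G_n\subset A_n^\times$ be
the group generated by $T_1,\dots,T_{n-1}$. By Proposition~\ref{prop-inverse}, each element of
$G_n$ is a multiple of a web.

We recall the path model of $A_n$, see e.g.~\cite{ghj} or~\cite{kl}. A \textit{path} is a
sequence $\pi=(\pi_0,\dots,\pi_n)$ of non-negative integers with $\pi_0=0$ and steps $\pm1$.
Fusing the strands one at a time gives an inclusion $v_\pi$ of $\Sym_q^{\pi_n}\C_q^2$ into
$(\C_q^2)^{\otimes n}$, and a dual projection $v_\pi^*$. We rescale each fusion vertex by a
power of $[2]$ so that it is even. The elements $E_{\pi\rho}=v_\pi v_\rho^*$ with
$\pi_n=\rho_n$ are matrix units forming an $R$-basis of $A_n$. Those with $\pi_n=j$ span the
\textit{block} $j$. They have the following properties.
\begin{enumerate}
\item[(P1)] $E_{\pi\rho}\otimes 1=\sum_j E_{(\pi,j)(\rho,j)}$, where $j$ runs over the
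non-negative numbers $\pi_n\pm 1$.
\item[(P2)] If $\pi_{n-2}\neq\pi_n$, then $f_{n-1}v_\pi=0$ and $v_\pi^*f_{n-1}=0$. If
$\pi_{n-2}=\pi_n=j$, then $f_{n-1}$ changes only the entry $\pi_{n-1}$. For $j=0$ it fixes
$v_\pi$ and $v_\pi^*$. For $j\geq 1$ it acts by a $2\times2$ idempotent of rank one, with
diagonal entries
\[
\frac{[j]}{[2][j+1]}\ \ (\pi_{n-1}=j-1)\quad\text{and}\quad
\frac{[j+2]}{[2][j+1]}\ \ (\pi_{n-1}=j+1).
\]
In particular, all four entries of this matrix are units of $R$.
\item[(P3)] Turning diagrams upside down is an anti-automorphism which fixes each $f_i$ and
sends $E_{\pi\rho}$ to a unit multiple of $E_{\rho\pi}$.
\end{enumerate}

\begin{definition}\label{defn-reach}(\textbf{Reachable elements})
An element $x\in A_n$ with $x^2=0$ is \textit{reachable} if there is an even product $c$ of
quantum integers such that $1+cg\,x\in G_n$ for all $g\in\Z[Q]$.
\end{definition}

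\begin{lemma}\label{lem-rules}
Let $x$ and $z$ be reachable.
\begin{enumerate}
\item[(1)] The reflection of $x$, and all conjugates of $x$ under $G_n$, are reachable.
\item[(2)] If $xz=zx=0$, then all elements of $Rx+Rz$ are reachable.
\item[(3)] If $zx=0$, then $xz$ is reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), use $(1+ax)(1+bz)=1+ax+bz$ and clear denominators. For (3), use
$(1+ax)(1+bz)(1-ax)(1-bz)=1+ab\,xz$.
\end{proof}

\begin{proposition}\label{prop-reach}
For all distinct paths $\pi,\rho$ with the same endpoint, $E_{\pi\rho}$ is reachable.
\end{proposition}

\begin{proof}
By parts (1) and (3) of Lemma~\ref{lem-rules}, it suffices to find in each block one path
$\rho$ such that $E_{\sigma\rho}$ is reachable for all $\sigma\neq\rho$. We use induction on
$n$. There is nothing to show for $n\leq 2$, or for the block $j=n$.

\step{Three strands}
The group $G_3$ acts trivially on the block $3$. The block $1$ has the paths $a=(0,1,0,1)$
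and $b=(0,1,2,1)$, and on it $f_1=E_{aa}$. By (P2), the $(a,a)$-entry of $f_2$ is $Q^{-1}$.
Thus, the $(a,a)$-entry of $T_2$ is $0$, and $v_a^*T_2$ is a unit multiple of $v_b^*$. The
$(a,a)$-entry of $T_2^{-1}$ is the unit $(y+1)/y$. It follows that
\[
T_1=\begin{pmatrix}y&0\\0&1\end{pmatrix}\quad\text{and}\quad
h=T_2^{-1}T_1T_2=1-Q\,(T_2^{-1}v_a)(v_a^*T_2)=\begin{pmatrix}1&s\\0&y\end{pmatrix}
\]
for some unit $s$. (The lower right entry is determined by the determinant.) Hence,
\[
T_1hT_1^{-1}h^{-1}=1+s\,\frac{y-1}{y}\,E_{ab}.
\]
Conjugation by $T_1$ multiplies $E_{ab}$ by $y$, and $\Z[y]=\Z[Q]$. So $E_{ab}$ is reachable.

\step{Using the induction hypothesis}
Let $n\geq 4$. Suppose that $\sigma\neq\tau$ are paths with $\sigma_{n-1}=\tau_{n-1}$ and
$\sigma_n=\tau_n=j$, and let $\sigma',\tau'$ be their truncations to length $n-1$. Then
\[
X_{\sigma\tau}=E_{\sigma'\tau'}\otimes 1
\]
is reachable by induction, and its component in the block $j$ is $E_{\sigma\tau}$ by (P1).
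Part (3) of Lemma~\ref{lem-rules}, applied to $X_{\sigma\tau}$ and $z$, gives the following
rule.
\begin{equation}\label{eq-rule}
\parbox{.82\textwidth}{If $z=\sum_\kappa\alpha_\kappa E_{\kappa\rho}$ is reachable,
$\alpha_\tau$ is a unit and $\sigma\neq\rho$, then $E_{\sigma\rho}$ is reachable.}
\end{equation}

\step{The blocks $1\leq j\leq n-2$}
Let $\epsilon=-1$ if $j\geq 2$, and $\epsilon=1$ if $j=1$. (In the latter case $n\geq 5$.)
Choose paths whose last three entries are
\[
\pi=(\dots,j,\,j+\epsilon,\,j),\qquad \bar\pi=(\dots,j,\,j-\epsilon,\,j),\qquad
\rho=(\dots,j+2\epsilon,\,j+\epsilon,\,j),
\]
where $\pi$ and $\bar\pi$ agree in all other entries. Write $X_{\pi\rho}=x_1+x_2$, with
$x_1=E_{\pi\rho}$ and $x_2$ in the block $j+2\epsilon$. Put $f=f_{n-1}$. By (P2) we have
$x_1f=0$ and $fx_2=0$, so
\[
T_{n-1}^{m}X_{\pi\rho}T_{n-1}^{-m}=X_{\pi\rho}+(y^m-1)\,fx_1+(y^{-m}-1)\,x_2f .
\]
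Any product of two of the elements $x_1$, $fx_1$, $x_2$, $x_2f$ is zero. Indeed, within each
of the two blocks, the paths indexing their rows and the paths indexing their columns have
different entries at position $n-2$. The coefficients for $m=1$ and $m=-1$ form a matrix of
determinant $(y-1)^2(1-y^{-2})$, which is a unit. By Lemma~\ref{lem-rules}, both $x_2f$ and
\[
fx_1=\alpha E_{\pi\rho}+\beta E_{\bar\pi\rho}
\]
are reachable. Here $\alpha$ and $\beta$ are units by (P2).

We claim that one of $E_{\pi\rho}$ and $E_{\bar\pi\rho}$ is reachable. Suppose first that the
block contains a path $\sigma\notin\{\pi,\bar\pi,\rho\}$. Then $\sigma_{n-1}=\tau_{n-1}$ for
one $\tau\in\{\pi,\bar\pi\}$. Rule~\eqref{eq-rule}, applied to $fx_1$, shows that
$E_{\sigma\rho}$ is reachable. Applied to $E_{\sigma\rho}$, with the roles of $\sigma$ and
$\tau$ exchanged, it shows that $E_{\tau\rho}$ is reachable. The only block in our range with
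just three paths is $(n,j)=(4,2)$. There $x_2$ lies in the block $0$, and $x_2f=x_2$ by (P2).
So $E_{\pi\rho}=X_{\pi\rho}-x_2$ is reachable, and the claim follows.

Subtracting from $fx_1$, we see that both $E_{\pi\rho}$ and $E_{\bar\pi\rho}$ are reachable.
Every path $\sigma$ of the block shares its entry at position $n-1$ with $\pi$ or with
$\bar\pi$. Hence, \eqref{eq-rule} shows that $E_{\sigma\rho}$ is reachable for all
$\sigma\neq\rho$.

\step{The block $0$}
Here $X_{\sigma\rho}$ is the sum of $E_{\sigma\rho}$ and an off-diagonal matrix unit of the
block $2$. Since $2\leq n-2$, the latter is reachable. Hence, so is $E_{\sigma\rho}$.
\end{proof}

We will need the following variant in Subsection~\ref{sub-sln}.

\begin{corollary}\label{cor-field}
Let $Q'\in K$ be non-constant, and view $K$ as an $R$-algebra via $Q\mapsto Q'$. The subgroup
of $(K\otimes_RA_n)^\times$ generated by all $1+(t-1)f_i$ with $t\in K^\times$ contains
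$1+aE_{\pi\rho}$ for all $a\in K$ and all distinct $\pi,\rho$ with the same endpoint.
\end{corollary}

\begin{proof}
Call $x$ reachable if $1+Kx$ lies in this group. Lemma~\ref{lem-rules} holds with $K$ in place
of $R$. On three strands, conjugation by $1+(t-1)f_1$ multiplies $E_{ab}$ by an arbitrary
$t\in K^\times$. The rest of the above proof is unchanged.
\end{proof}

\subsection{Every homogeneous morphism is a web}\label{sub-proof}

We can now prove Theorem~\ref{thm-main}.

\begin{proof}[Proof (of Theorem~\ref{thm-main}).]
We saw in Subsection~\ref{sub-reminder} that webs are homogeneous. For the converse, we may
replace $f$ by $\ex(f)$, since the merges and splits needed to recover $f$ have labels bounded
by the boundary labels. We may also bend all strands to the top. Thus, we are given a
homogeneous $x\in\Hom_{\TL}(0,2n)$. If $n=0$, we treat $x\otimes\cupp$ instead and attach a
cap at the end. So assume $n\geq 1$.

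Consider the path of length $2n+2$ given by
\[
\rho=(0,1,0,\dots,1,0,\,1,2,1,0),\qquad \rho_{2n}=2.
\]
Up to a homogeneous unit of $\cR$, the vector $v_\rho$ is a web $w_\rho$. It consists of $n-1$
cups followed by a $2$-labeled cup whose two ends are split. Let $\varphi$ be the multiple of
$v_\rho^*$ with $\varphi\,w_\rho=1$. The vector $x\otimes\cupp$ is a combination of the
$v_\pi$ with $\pi_{2n}=0$. Hence, possibly after multiplication by $[2]$, the homogeneous
element
\[
z=(x\otimes\cupp)\,\varphi
\]
is an $R$-linear combination of the $E_{\pi\rho}$ with $\pi\neq\rho$. These multiply to zero
pairwise. By Proposition~\ref{prop-reach} and Lemma~\ref{lem-rules}, we have
$1+cz\in G_{2n+2}$ for some product $c$ of quantum integers. A cap on the last two strands
kills $w_\rho$, and therefore
\begin{equation}\label{eq-extract}
(\id\otimes\capp)\,(1+cz)\,w_\rho=-[2]\,c\,x .
\end{equation}
Write $1+cz$ as a word in the $T_i^{\pm1}$. Replace each $T_i$ by the rotated dumbbell, and
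each $T_i^{-1}$ by the web of Proposition~\ref{prop-inverse}. The left side
of~\eqref{eq-extract} becomes a single web with labels at most $4$, and the right side is
multiplied by a sign and a product of quantum integers. If the overall sign is negative, we add
a $1$-labeled circle.
\end{proof}

\subsection{Higher rank}\label{sub-sln}

In this subsection, ``is a web'' means ``is a non-zero multiple of an $\slnn{N}$-web''.
Compositions, tensor products, rotations and partial traces of webs are webs, provided they
are non-zero. We write $V_\lambda$ for the irreducible module attached to a partition
$\lambda$, and $D=\bigwedge_q^2V$. A $V$-labeled circle has value $[N]$, and closing the right
strand of $f_1$ gives $[N-1]/[2]$. Since $[N-1]/([2][N])\in K$ and $H_3=H_2+H_2f_2H_2$, closing
the last strand defines a map
\begin{equation}\label{eq-parity}
\tr\colon H_3\to[N]\cdot H_2 .
\end{equation}
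The algebra $H_3$ has two blocks of size one, on which $f_1=f_2$. Its remaining block belongs
to $V_{(2,1)}$, and there $f_1$ and $f_2$ act as they do in the block $1$ of $A_3$.

The plan is to import Theorem~\ref{thm-main} on a single two-dimensional space, and then to use
the Temperley--Lieb category of alternating strands to control all other sums.

\begin{lemma}\label{lem-lift}
Let $x_1\colon V_{(2,1)}\to V\otimes D\to V^{\otimes3}$ be the evident web. Then $hx_1$ is a
web for each non-zero $h\in H_2$.
\end{lemma}

\begin{proof}
Consider the functor $F$ which sends a polynomial $\glnn{N}$-module to the sum of its weight
spaces with weights in $\Z^2\times\{0\}$, viewed as an $\slnn{2}$-module. It is monoidal, and
it sends $V$ to $\C_q^2$, $D$ to the trivial module and $f_i$ to $f_i$. If $\mu$ has at most
two rows, then $F(V_\mu)$ is irreducible and generated by the highest weight vector of
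$V_\mu$. Thus, $F$ is injective on $\Hom(V_\mu,Y)$ for every polynomial module $Y$.

Put $x=hx_1$. By Theorem~\ref{thm-main} and~\eqref{eq-explode}, $F(x)$ is a non-zero multiple
of a vertical composite of cups, caps and projectors $p_k$, tensored with identities. Suppose
that it has $r$ cups, and so $r-1$ caps. We lift it one layer at a time, keeping a supply of
$D$-strands on the right. We replace $p_k$ by the projector onto $\Sym_q^kV$, a cup by the
vertex $D\to V\otimes V$, and a cap by the vertex $V\otimes V\to D$. To move a $D$-strand to or
from the supply, we use the web $V\otimes D\to V_{(2,1)}\to D\otimes V$ or its reverse, which
$F$ sends to a non-zero scalar. The result is a web
\[
\tilde w\colon V\otimes D^{\otimes r}\to V^{\otimes 3}\otimes D^{\otimes(r-1)}
\]
such that $F(\tilde w)$ is a non-zero multiple of $F(x)$.

Let $\mu=(r+1,r)$. Iterating the vertices $V_{\nu+(1,1)}\to V_\nu\otimes D$ gives webs
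$\iota\colon V_\mu\to V\otimes D^{\otimes r}$ and
$\iota'\colon V_\mu\to V_{(2,1)}\otimes D^{\otimes(r-1)}$, which $F$ sends to isomorphisms. By
injectivity, $\tilde w\iota$ is a non-zero multiple of $(x\otimes\id)\iota'$. Now precompose
with the mirror image of $\iota'$, and close the $D$-strands. The partial trace of an
idempotent onto $V_\mu$ is the non-zero scalar $\dim_qV_\mu/\dim_qV_{(2,1)}$. Hence, we obtain
a web which is a non-zero multiple of $x$.
\end{proof}

Let $\varepsilon=[N]^{-1}\cupp\circ\capp$ be the idempotent onto the trivial summand of
$V\otimes V^*$, or of $V^*\otimes V$.

\begin{lemma}\label{lem-gates}
All non-zero elements of $H_2$ and of $K+K\varepsilon$ are webs.
\end{lemma}

\begin{proof}
Let $z\in H_3$ be the component of $f_2$ in the block of $V_{(2,1)}$. It factors as
$z=x_1\varphi$ for a web $\varphi$. By Lemma~\ref{lem-lift}, $h\cdot\tr(z)=\tr(hx_1\varphi)$ is
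a web for each $h\in H_2$ for which it is non-zero. The eigenvalues of $\tr(z)$ on $\Sym_q^2V$
and on $D$ are
\[
(1-Q^{-1})\,\frac{\dim_qV_{(2,1)}}{\dim_q\Sym_q^2V}\quad\text{and}\quad
Q^{-1}\,\frac{\dim_qV_{(2,1)}}{\dim_qD}.
\]
They are non-zero, so $\tr(z)/[N]$ is a unit of $H_2$ by~\eqref{eq-parity}. This proves the
first claim.

Next, let $a,b\in K$. Rotate $a+bf_1$ by $90$ degrees, rotate $[2]^2f_1$ in the opposite
direction, and compose the two. By the digon and square relations of~\cite{moy}, the result is
\[
b\cdot\id+\big(b\,[N-2][N]+a\,[2][N-1][N]\big)\,\varepsilon .
\]
Both $[N-2][N]$ and $[2][N-1][N]$ lie in $K^\times$. Hence, this runs over all of
$K+K\varepsilon$. The argument applies to both orders of $V$ and $V^*$.
\end{proof}

Let $Y_n$ be an alternating tensor product of $n$ copies of $V$ and $n$ copies of $V^*$. The
idempotents $\varepsilon_i$ on adjacent strands satisfy the relations of the $f_i\in A_{2n}$,
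with $Q'=[N]^2$ in place of $Q$. Let $L_n$ be the $K$-space of invariants of $Y_n$ generated
from $\cupp^{\otimes n}$ by the $\varepsilon_i$. It is a quotient of the $K$-span of the
$v_\pi$ in the block $0$.

\begin{lemma}\label{lem-alternating}
Every non-zero element of $L_n$ is a web.
\end{lemma}

\begin{proof}
We repeat the proof of Theorem~\ref{thm-main}, using Corollary~\ref{cor-field}. The generators
$1+(t-1)\varepsilon_i$ are webs by Lemma~\ref{lem-gates}. So is the image of $v_\rho$, which is
a multiple of $(1-\varepsilon_{2n-1})\varepsilon_{2n}\,\cupp^{\otimes(n+1)}$. As
in~\eqref{eq-extract}, applying a suitable group element and then a cap to it produces a
non-zero multiple of any given element of $L_n$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm-sln}).]
We may assume $m\geq 2$.

\step{One controlled generator}
Take the web $f_mf_{m-1}f_m$ on $m+1$ strands. Cut its last strand between the two copies of
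$f_m$, and bend the four ends of that strand to the right. Read from bottom to top, these ends
have alternating orientations. Filling them with an element of $L_2$ gives an endomorphism of
$V^{\otimes m}$. The space $L_2$ is spanned by the two adjacent cups and by $[N]$ times the two
nested cups. These fillings give
\[
\frac{[N-1]^2}{[2]^2}\,f_{m-1}\quad\text{and}\quad[N]\,\tr(f_mf_{m-1}f_m),
\]
respectively. Both lie in $K+Kf_{m-1}$ by~\eqref{eq-parity}. The second is not a multiple of
$f_{m-1}$, since the quantum trace of $(1-f_1)f_2f_1f_2$ on $V^{\otimes 3}$ is
$Q^{-1}(1-Q^{-1})\dim_qV_{(2,1)}\neq0$. Thus, the fillings yield exactly $K+Kf_{m-1}$.

\step{All generators}
The elements $1+(t-1)f_i$ with $t\in K^\times$ and their inverses are webs by
Lemma~\ref{lem-gates}. By Corollary~\ref{cor-field} with $Q'=Q$, the group they generate on
three strands acts on the block of $V_{(2,1)}$ through a group containing $\mathrm{SL}_2(K)$.
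Hence, it conjugates $f_2$ to $f_1$. Conjugating the previous diagram, we obtain for each $i<m$
a web $Z_i$ with four alternating ends on its right side, whose fillings by $L_2$ yield
$K+Kf_i$, up to one common scalar.

\step{Sums of words}
Stack $Z_{i_1},\dots,Z_{i_r}$ vertically. The $4r$ ends on the right still alternate, and
$L_{2r}$ contains $L_2^{\otimes r}$. By linearity, the fillings by $L_2^{\otimes r}$ yield, up
to a common scalar, the $K$-span of all subwords of $f_{i_1}\cdots f_{i_r}$. For a long enough
periodic sequence $1,\dots,m-1,1,\dots,m-1,\dots$, this span is $H_m$. Each non-zero filling is
a single web by Lemma~\ref{lem-alternating}. This proves the first statement.

\step{Other boundaries}
After bending, we have to consider the invariants of a tensor product $X$ of irreducibles. Each
factor is a quotient of a tensor power of $V$ by a web made from vertices
$V_\lambda\otimes V\to V_{\lambda+\square}$. Together, these give a web
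$\theta\colon V^{\otimes m}\to X$ which identifies $X$ with the image of an idempotent of
$H_m$. If $N\nmid m$, there are no invariants. Otherwise, let $d$ be a tensor product of
determinant vectors, which is a web. The invariants of $V^{\otimes m}$ form an irreducible
module for the split algebra $H_m$, and $d$ spans the image of a rank one idempotent of $H_m$
on it. So $H_md$ is a $K$-form of this module, and $\theta(H_md)$ is a $K$-form of the
invariants of $X$. Its non-zero elements are webs by the first statement.
\end{proof}

\section{Closed symmetric webs}\label{sec-closed}

\subsection{Values and vanishing}\label{sub-values}

For the empty boundary, Theorem~\ref{thm-main} reads as follows.

\begin{corollary}\label{cor-values}
Let $g$ be an even or odd polynomial with integer coefficients. There is a closed planar
symmetric web with labels at most $4$ whose value is $g([2])$ times a product of quantum
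integers.
\end{corollary}

In particular, every algebraic number $q\neq0$ is a root of the evaluation of some non-zero
closed web. There is no analog of the zero-free interval of Birkhoff and Lewis.

Theorem~\ref{thm-main} also provides webs which operate on other webs. Let
$U=\Hom_{\TL}(0,4)$, which has the two matchings as a basis. Their Gram determinant is
$[2]^2[3]$, a unit of $\cR$. So the dual basis consists of homogeneous elements of
$\Hom_{\TL}(4,0)$, and each linear map $U^{\otimes a}\to U^{\otimes b}$ is given by composition
with a morphism from $4a$ to $4b$ strands.

Recall that deciding whether a Boolean circuit accepts exactly half of its inputs is complete
for the class $\mathsf{C_=P}$, which contains $\mathsf{coNP}$, see e.g.~\cite{ffk}.

\begin{corollary}\label{cor-hard}
It is $\mathsf{C_=P}$-hard to decide whether a closed planar symmetric web with labels at most
$4$ is zero. This holds both for generic $q$ and for $q=1$.
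\end{corollary}

\begin{proof}
Let $u_0,u_1\in U$ be the two matchings, multiplied by $[2]$ where necessary to make them even.
Consider the vector $u_0+u_1$, the covector $u_0^*-u_1^*$, and the three maps
\[
u_a\mapsto u_a\otimes u_a,\qquad u_a\otimes u_b\mapsto u_{1-ab},\qquad
u_a\otimes u_b\mapsto u_b\otimes u_a .
\]
They are given by even morphisms over $\cR$. Fix a web for each of these five by
Theorem~\ref{thm-main}, as well as one for the covector $u_0^*+u_1^*$, which discards a wire.
Draw a circuit made of \textsc{nand} gates in the plane, and replace its inputs, output,
branchings, gates and wire crossings by the corresponding webs. This takes polynomial time. The
value of the resulting closed web is a product of quantum integers times the number of rejected
inputs minus the number of accepted inputs.
\end{proof}

\subsection{Zeros of classical spin networks}\label{sub-zeros}

At $q=1$, the value of a closed symmetric web is, up to a non-zero normalization factor, the
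Penrose evaluation of the same labeled graph, see~\cite{kl}.

\begin{theorem}\label{thm-dioph}
Let $P\in\Z[x_1,\dots,x_r]$. There is a closed planar symmetric web $w(n_1,\dots,n_r)$, with a
fixed underlying graph and with each label in $\{1,2,3,4\}$ or of the form $n_i$ or $n_i+1$,
such that for all positive integers $n_1,\dots,n_r$ we have
\[
w(n_1,\dots,n_r)\big|_{q=1}=0\quad\Longleftrightarrow\quad P(n_1,\dots,n_r)=0 .
\]
Consequently, no algorithm decides whether a given such family contains a zero.
\end{theorem}

\begin{proof}
Let $s(n)\in U$ be the square with sides labeled $n,n+1,n,n+1$ and four legs labeled $1$.
By~\eqref{eq-explode}, it is $\Tr(J_{n+1})$, with its strands bent to the top, times a ratio of
products of quantum integers. Denote the two matchings by $1$ and $e$ as before. By
Lemma~\ref{lem-trace}, at $q=1$ the vector $s(n)$ is a non-zero multiple of
\[
n\cdot 1-(n+3)\,e=n\,\xi+\eta,\qquad\text{where }\xi=1-e\text{ and }\eta=-3e.
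\]
Let $d\geq1$ bound the degree of $P$. Since $\xi,\eta$ is a basis, there is a rational linear
form $\Phi$ on $U^{\otimes rd}$ with
\[
\Phi\big((n_1\xi+\eta)^{\otimes d}\otimes\cdots\otimes(n_r\xi+\eta)^{\otimes d}\big)
=P(n_1,\dots,n_r).
\]
Write $\Phi$ as a rational combination of matchings with $4rd$ bottom endpoints. Multiply the
coefficients of the odd matchings by $[2]/2$, and clear integer denominators. We obtain a
homogeneous morphism which specializes to a non-zero multiple of $\Phi$. Let $w_\Phi$ be a web
for it as in Theorem~\ref{thm-main}. No quantum integer vanishes at $q=1$, so
\[
w(n_1,\dots,n_r)=w_\Phi\circ\big(s(n_1)^{\otimes d}\otimes\cdots\otimes s(n_r)^{\otimes d}\big)
\]
has the required property.

The proofs in Section~\ref{sec-proofs} are constructive, so $w_\Phi$ can be computed from $P$.
The last statement now follows from the unsolvability of Hilbert's tenth problem~\cite{mat}.
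\end{proof}

\subsection{And the other Lie types?}\label{sub-other}

We do not know whether the bound $4$ in Theorem~\ref{thm-main} can be lowered to $3$. By the
proof, it would suffice to find a web with labels at most $3$ which equals $T^{-1}$ up to a sign
and a product of quantum integers.

The more interesting problem is to leave type $A$. Webs with vertices of multiplicity one make
sense for any simple Lie algebra, and every simple root gives a copy of $\slnn{2}$ from which
one can try to import Theorem~\ref{thm-main}. However, the proof of Lemma~\ref{lem-gates} uses
that $V\otimes V$ and $V\otimes V^*$ have only two summands, and we have no substitute for this
in other types. We expect that the obstacle is technical.

\begin{conjecture}\label{conj-all}
Let $\mathfrak{g}$ be a split simple Lie algebra over $\Q$. Every non-zero intertwiner between
tensor products of finite-dimensional irreducible $\mathfrak{g}$-modules is a multiple of a
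single planar web whose vertices have multiplicity one.
\end{conjecture}

\end{document}
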